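\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Conserving and Gapless Equations for Bose-Einstein Condensates\\
with a Convergent Solution in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every loop order we construct a closed system of equations for a Bose-Einstein condensate in the continuum that is conserving and gapless and yields permutation-symmetric Green's functions obeying the Goldstone identities.
It is the $\Phi$-derivable approximation to the Bogoliubov-Zubarev form of the Hamiltonian, which has one cubic vertex, and it contains no unknown vertex function.
For a homogeneous three-dimensional gas with a weak, regular interaction, we prove that the iterative solution converges in the thermodynamic limit, without infrared or ultraviolet cutoff and uniformly down to $T=0$.
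At every order this solution obeys the low-energy laws of the exact theory with their exact coefficients.
The single-particle and density functions share a phonon pole at $T=0$ with the thermodynamic sound velocity, the Josephson relation holds, and the anomalous self-energy vanishes as $1/\ln(1/k)$ at $T=0$ and as $k$ at $T>0$.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to construct self-consistent equations for a Bose-Einstein condensate that can be truncated at any order, can be shown to have a solution, and keep the exact low-energy structure after truncation.
We adopt the three requirements set by Kita \cite{Kita21}: (i) the Hugenholtz-Pines relation \cite{HP59}; (ii) conservation laws \cite{Baym62}; (iii) the hierarchy of Goldstone identities.

Kita derived equations of this kind in terms of an irreducible four-point vertex, and found that the single- and two-particle Green's functions share poles also at finite temperatures and out of equilibrium.
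Several problems remain once that vertex is approximated.
As noted in Ref.\ \cite{Kita21}, the vertices may lose their permutation symmetry, and the conserving equation for the condensate no longer coincides with the Hugenholtz-Pines relation.
The proposed closure rests on one effective potential and has no higher orders.
Finally, infrared finiteness is inferred from the argument of Nepomnyashchi\u{i} and Nepomnyashchi\u{i} \cite{NN}, without a solution being constructed.

Other approaches meet parts of these demands.
Gavoret and Nozi\`eres \cite{GN64} identified the common phonon pole, and Hohenberg and Martin \cite{HM65} pointed out the conflict between conserving and gapless approximations.
A standard remedy generates a gapless response from a gapped internal propagator \cite{vHK02,HWB26}; the two-phonon singularity that makes the anomalous self-energy vanish is then absent.
Gaplessness has also been restored by modifying the Hartree-Fock functional \cite{IRK05,Zhang26} or the field equation \cite{PT13}, and the Nepomnyashchi\u{i} identity has been built into particular resummations \cite{WO14,Dupuis11}.
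The renormalization group gives the exact infrared behavior at $T=0$ \cite{PCCS04}, and bounds at all orders for a model with an ultraviolet cutoff \cite{Benfatto95,Cenatiempo12}.

The closest precedents use density and phase variables.
Bogoliubov and Zubarev \cite{BZ55} introduced the non-Hermitian Hamiltonian used below, which was later tested in low orders of perturbation theory \cite{Takahashi75}.
Popov \cite{Popov72} showed that such variables remove the infrared divergences.
Grahl {\it et al}.\ \cite{GSGR11} found a massless Goldstone mode in a self-consistent double-bubble treatment of the O(2) model in polar coordinates.
They had to discard divergent terms, connected with the Jacobian, that do not cancel in a truncation.

We combine the Bogoliubov-Zubarev Hamiltonian, which has no such terms, with the $\Phi$-derivable construction \cite{Baym62,CJT74}.
The following is shown for every truncation order $L\geq1$.

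(A) Every solution, including inhomogeneous and time-dependent ones, is conserving, has a gapless internal propagator, and gives symmetric, gauge-covariant Green's functions with any number of points.

(B) For a weakly interacting homogeneous gas in three dimensions, the iterative solution converges in infinite volume without any cutoff.

(C) This solution satisfies (i) and (iii) as limits $k\to0$. It also satisfies the Gavoret-Nozi\`eres, Josephson, compressibility, and Nepomnyashchi\u{i} relations with no truncation error, when they are expressed through its own condensate density, superfluid density, and equation of state.

The relations in (C) are known for the exact theory.
What is new is a systematic closure for which (A)--(C) hold together, and the proof of (B) and (C).

Section \ref{sec2} sets up the equations, and Sect.\ \ref{sec3} derives (A) in imaginary time.
Sections \ref{sec4} and \ref{sec5} prove (B) and (C).
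Section \ref{sec6} treats real time, and Sect.\ \ref{sec7} states the limitations.

\section{Cubic Action and Closed Equations\label{sec2}}

\subsection{System}

We use units with $\hbar=k_{\rm B}=2m=1$, restoring $m$ in the final formulas, and consider
\begin{align}
H=&\int d{\bf r}\left[\nabla\psi^\dagger\!\cdot\!\nabla\psi+(v-\mu)\psi^\dagger\psi\right]
\notag\\
&+\frac12\int d{\bf r}\,d{\bf r}'\,U({\bf r}-{\bf r}')\psi^\dagger({\bf r})\psi^\dagger({\bf r}')\psi({\bf r}')\psi({\bf r}),
\end{align}
where $v$ is an external potential.
In the holomorphic representation, $\psi^\dagger$ multiplies by $z({\bf r})$ and $\psi=\delta/\delta z$.
The change of variable $z=e^{\varphi}$ gives
\begin{equation}
\psi^\dagger=e^{\varphi},\quad \psi=e^{-\varphi}\rho,\quad [\rho({\bf r}),\varphi({\bf r}')]=\delta({\bf r}-{\bf r}').
\label{map}
\end{equation}
Thus $\rho=\psi^\dagger\psi$ is the density, and a gauge transformation shifts $\varphi$ by a constant.
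Classically $\varphi=\frac12\ln\rho-i\theta$, with $\theta$ the phase.
Substitution yields the Bogoliubov-Zubarev form
\begin{align}
H=&\int d{\bf r}\left[\nabla\varphi\cdot\nabla\rho-(\nabla\varphi)^2\rho+(v-\mu')\rho\right]
\notag\\
&+\frac12\int d{\bf r}\,d{\bf r}'\,U({\bf r}-{\bf r}')\rho({\bf r})\rho({\bf r}'),
\label{BZ}
\end{align}
with $\mu'=\mu+U({\bf 0})/2$ and every $\varphi$ to the left of $\rho$.
The potential $U$ now belongs to the quadratic part, and the only vertex is $-(\nabla\varphi)^2\rho$.

The relation to the usual loop expansion about a density $n$ is as follows.
Put $\varphi=\ln\sqrt n+a^\dagger/\sqrt n$ and $\rho=n+\sqrt n\,a$.
Then $\psi^\dagger=\sqrt n+b^\dagger+O(n^{-1/2})$ and $\psi=\sqrt n+b+O(n^{-1/2})$, with the canonical pair $b^\dagger=a^\dagger$, $b=a-a^\dagger$.
For finitely many modes, a canonical substitution that is the identity at zeroth order has the form $e^{A}(\cdot)e^{-A}$, with $A$ polynomial in $b,b^\dagger$ at each order of $n^{-1/2}$.
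It therefore drops out of traces, and the two expansions agree for a system regularized by a finite lattice and a symmetry-breaking field.
In the continuum we take Eq.\ (\ref{BZ}) to define the loop expansion.

\subsection{Green's functions}

With $x=({\bf r},\tau)$ and $0\leq\tau\leq\beta=1/T$, we introduce the action
\begin{equation}
S=\int dx\left(\varphi\,\partial_\tau\rho-s\varphi\right)+\int d\tau\,H ,
\label{S}
\end{equation}
and denote its partition function by $e^{-W[v,s]}$.
In equal-time contractions $\varphi$ is infinitesimally later than $\rho$.

Write $\psi_+=\psi^\dagger$ and $\psi_-=\psi$.
By Eq.\ (\ref{map}), inserting $\psi_\sigma$ amounts to adding a point source of strength $\sigma$ to $s$, together with a factor $\rho$ if $\sigma=-1$.
The time-ordered product $X=T_\tau\psi_{\sigma_1}(x_1)\cdots\psi_{\sigma_N}(x_N)$ therefore has the average
\begin{subequations}
\label{moments}
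\begin{align}
\langle X\rangle&=e^{W[v,0]}\prod_{j:\,\sigma_j=-1}\left[-\frac{\delta}{\delta v(x_j^-)}\right]e^{-W[v,s]},
\\
s(x)&=\sum_j\sigma_j\,\delta(x-x_j),
\end{align}
\end{subequations}
where $x_j^-$ is just earlier than $x_j$.
We will approximate $W$ and leave Eq.\ (\ref{moments}) unchanged.
All Green's functions are then symmetric under permutations of the operators.

Since Eq.\ (\ref{BZ}) is not Hermitian, a truncation may violate $\langle X^\dagger\rangle=\langle X\rangle^*$ beyond its order of accuracy.
We restore this relation at the end by averaging $\langle X\rangle$ with $\langle X^\dagger\rangle^*$.
The identities of Sect.\ \ref{sec3} are linear in the averages and survive this step, as do the leading terms found in Sect.\ \ref{sec5}.

\subsection{System of equations}

Let $\bar Y=(\bar\rho,\bar\varphi)$ be the mean fields and $D$ the $2\times2$ propagator of the fluctuations $(\delta\rho,\delta\varphi)$.
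The effective action at order $L$ is \cite{CJT74}
\begin{equation}
\Gamma_L=S[\bar Y]+\frac12{\rm Tr}\left(S''[\bar Y]D-\ln D-1\right)+\Phi_L[D].
\label{Gamma}
\end{equation}
Here $-\Phi_L$ is the sum of the two-particle irreducible vacuum diagrams with two to $L$ loops, and $\Phi_1=0$.
It does not depend on $\bar Y$, because $S$ is cubic.

With ${\bf p}=\nabla\delta\varphi$, the stationarity conditions are
\begin{subequations}
\label{closed}
\begin{gather}
\partial_\tau\bar\rho=i\nabla\cdot{\bf j}+s,
\label{cont}\\
(\partial_\tau+\nabla^2)\bar\varphi+(\nabla\bar\varphi)^2+\langle{\bf p}^2\rangle=v-\mu'+U*\bar\rho,
\label{Jos}\\
D^{-1}=S''[\bar Y]+\Sigma,\qquad \Sigma=2\,\delta\Phi_L/\delta D .
\label{Dyson}
\end{gather}
\end{subequations}
The current is
\begin{equation}
{\bf j}=-i\nabla\bar\rho+2i\left(\bar\rho\nabla\bar\varphi+\langle{\bf p}\,\delta\rho\rangle\right),
\label{j}
\end{equation}
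and $\langle{\bf p}^2\rangle$ and $\langle{\bf p}\,\delta\rho\rangle$ are equal-point values of $D$.
For example, let the index $0$ denote $\delta\rho$ and let $i,j$ denote components of ${\bf p}$.
Then for $L=2$,
\begin{gather}
\Sigma_{00}=-2D_{ij}D_{ij},\qquad \Sigma_{0j}=-4D_{i0}D_{ij},
\notag\\
\Sigma_{ij}=-4\left(D_{00}D_{ij}+D_{0j}D_{i0}\right),
\end{gather}
where all functions have the arguments $(x,x')$ and repeated indices are summed.

Equations (\ref{closed}) are closed.
We define $W_L[v,s]$ as the stationary value of $\Gamma_L$ and use it in Eq.\ (\ref{moments}).
It contains every connected diagram with at most $L$ loops and infinitely many higher ones.
Below, $\mathcal D=-W_L''$ denotes the response matrix of $(\rho,\varphi)$ to the sources $(-v,s)$.
It differs from the internal propagator $D$ by diagrams with $L$ or more loops.

\section{Identities and Conservation Laws\label{sec3}}

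\subsection{Gauge invariance}

The vertex contains $\varphi$ only through $\nabla\varphi$.
Hence $\Gamma_L$ at $s=0$ is invariant under $\bar\varphi\to\bar\varphi+\chi$ with $D$ held fixed, and
\begin{equation}
D^{-1}\begin{bmatrix}0\\1\end{bmatrix}=\mathcal D^{-1}\begin{bmatrix}0\\1\end{bmatrix}=0 .
\label{zero}
\end{equation}
This is the Hugenholtz-Pines relation in the present variables.
It holds for the propagator inside the loops, for any $v$, and without adjusting $\mu$.

The same shift multiplies Eq.\ (\ref{moments}) by $e^{Q\chi}$, where $Q=\sum_j\sigma_j$.
The approximate Green's functions are thus exactly gauge covariant, which is the sole input to the formal derivation of (i) and (iii) in Ref.\ \cite{Kita21}.
In an infinite system those identities involve a singular limit of zero momentum, which we justify in Sect.\ \ref{sec5}.

There is also a local identity.
Equation (\ref{cont}) holds for all $v$ and $s$.
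We multiply it by $e^{-W_L}$ and apply the derivatives of Eq.\ (\ref{moments}), which defines insertions of $\rho$ and ${\bf j}$.
The result is the Ward-Takahashi identity
\begin{equation}
\partial_\tau\langle\rho(x)X\rangle-i\nabla\cdot\langle{\bf j}(x)X\rangle=\sum_j\sigma_j\delta(x-x_j)\langle X\rangle
\label{WT}
\end{equation}
for any number of operators.

\subsection{Conservation laws}

Set $s=0$.
Equation (\ref{cont}) is then the continuity equation.
For momentum and energy we use Baym's argument \cite{Baym62}.

First shift every spatial argument of $\bar Y$ and $D$ by ${\bf R}(\tau)$.
This leaves ${\rm Tr}\ln D$ unchanged, and also $\Phi_L$, because the vertex is instantaneous and translationally invariant.
Only the terms $\varphi\,\partial_\tau\rho$ and $v\rho$ vary.
Stationarity of $\Gamma_L$ gives
\begin{equation}
i\frac{d{\bf P}}{d\tau}=-\int d{\bf r}\,\bar\rho\,\nabla v,\qquad {\bf P}=m\int d{\bf r}\,{\bf j}.
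\label{P}
\end{equation}

Next multiply $H$ in Eq.\ (\ref{S}), including its vertex, by a function $w(\tau)$.
Shifting every time argument by $\epsilon(\tau)$ leaves $\varphi\,\partial_\tau\rho\,d\tau$ invariant.
It is therefore equivalent to $\delta w=-\partial_\tau\epsilon$ and $\delta v=-\epsilon\,\partial_\tau v$ at $w=1$.
Stationarity gives
\begin{equation}
\frac{d\mathcal E}{d\tau}=\int d{\bf r}\,\bar\rho\,\partial_\tau v,
\label{E}
\end{equation}
with
\begin{equation}
\mathcal E=\frac{\delta\Gamma_L}{\delta w(\tau)}=H[\bar Y]+\frac12{\rm tr}\,H''D+\frac13{\rm tr}\,\Sigma D .
\end{equation}
Here tr runs over space and components at fixed $\tau$.
The factor $\frac13$ arises because three line ends meet at each vertex.

\subsection{Two-particle Green's functions}

When $\psi^\dagger$ and $\psi$ coincide, their sources cancel in Eq.\ (\ref{moments}).
The density correlation function is therefore exactly $\mathcal D_{\rho\rho}$.

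More generally, $W_L$ is the Legendre transform of $\Gamma_L[\bar Y,D[\bar Y]]$, so its derivatives are trees whose lines are $\mathcal D$.
The correlation between any two groups of operators consequently has the form $\Lambda\mathcal D\Lambda'$ plus diagrams that cannot be separated by cutting one line.
The single- and two-particle functions thus contain the same propagator $\mathcal D$ at every $L$.
Section \ref{sec5} shows that its phonon pole has a nonzero residue in both.

\section{Solution in the Thermodynamic Limit\label{sec4}}

\subsection{Assumptions and bare lines}

We now take $v=0$, $\bar\rho=n$, and constant $\bar\varphi$ in infinite three-dimensional space.
Equation (\ref{Jos}) fixes $\mu$ as a function of $n$.
It cancels the tadpoles attached by a $\rho$ leg, and those attached by a ${\bf p}$ leg vanish by parity.

Let $U_k$ be the Fourier transform of $U$, and write $u_k=nU_k$ and $\langle k\rangle=(1+k^2)^{1/2}$.
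We assume that $u_k$ is real, continuous, and isotropic, and that
\begin{equation}
|u_k|\leq u_0\langle k\rangle^{-4},\quad k^2+2u_k\geq\kappa>0,\quad 0\leq T\leq T_0 .
\label{assume}
\end{equation}
The second condition is the stability of the Bogoliubov spectrum $E_k=k(k^2+2u_k)^{1/2}$.
It makes $E_k$ lie between two constant multiples of $k\langle k\rangle$.

We will prove convergence for $n>n_*$, where $n_*$ depends only on $u_0$, $\kappa$, $T_0$, $L$, and the largest number $N$ of operators considered.
This is the weak-coupling regime $U=u/n$ at fixed healing length.
The letter $C$ denotes constants that depend only on the same parameters.

Measure $\delta\rho$ in units of $n$ for the rest of this section.
Each vertex then carries a factor $n$ and each line a factor $1/n$.
Apart from this factor, inversion of the quadratic part of Eq.\ (\ref{S}) at $T=0$ gives
\begin{equation}
D^0(k,t)=\frac{e^{-E_k|t|}}{2E_k}
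\begin{bmatrix}2k^2&k^2+E_k\,{\rm sgn}\,t\\ k^2-E_k\,{\rm sgn}\,t&-u_k\end{bmatrix},
\label{D0}
\end{equation}
where $t$ is the time of the first field minus that of the second.
At $T>0$ one sums over $t=\tau+j\beta$ with integer $j$.
We treat the terms separately and call $t$ the duration of the line.

Attach to each $\varphi$ end of a line the factor $k$ supplied by the vertex.
By Eq.\ (\ref{assume}), every line is then bounded by $Cke^{-E_k|t|}$.
We call a line {\it soft} if it is bounded by
\begin{equation}
Ck\langle k\rangle^{-5}e^{-E_k|t|/2}.
\label{soft}
\end{equation}
All lines with $k\leq1$ are soft, and so is the $\varphi\varphi$ line.
The $\rho\varphi$ line is soft when its $\rho$ end is the earlier one, since $E_k-k^2=2u_kk^2/(E_k+k^2)$.

The remaining lines are {\it hard}.
They are the $\rho\rho$ lines and the $\rho\varphi$ lines with later $\rho$ end, at $k>1$.
Splitting each line into these cases costs a constant factor per line.

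Two estimates will be used.
Every line obeys the {\it tree estimate}
\begin{equation}
\int_{-\infty}^{\infty}dt\,ke^{-E_k|t|/2}=\frac{4k}{E_k}\leq C .
\label{tree}
\end{equation}
Every soft line also obeys the {\it loop estimate}
\begin{equation}
\sup_\tau\sum_jk\langle k\rangle^{-5}e^{-E_k|\tau+j\beta|/2}\leq C\,\frac{k+T}{\langle k\rangle^{5}},
\label{loop}
\end{equation}
which follows by summing a geometric series.
The right-hand side is integrable over ${\bf k}$, even after multiplication by $1+k^{-2}$.

\subsection{Bound on a single diagram\label{sec4B}}

Consider a connected diagram with $I$ lines, in which each vertex has at most one $\rho$ leg.
One vertex, the root, is held fixed.
Arbitrary momenta and Matsubara frequencies may enter at the others.
We claim that, apart from the power of $n$,
\begin{equation}
\int|\mbox{integrand}|\leq C^I .
\label{bound}
\end{equation}
The proof has three steps.

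(a) {\it Cycles of hard lines are directed and disjoint.}
Each hard line has at least one $\rho$ end.
A cycle of $l$ lines passes through $l$ vertices, which supply at most $l$ such ends.
Hence every line of the cycle is a $\rho\varphi$ line, and the $\rho$ leg of every vertex is used once.
The cycle therefore runs forward in time.
It is recovered from any one of its vertices by following $\rho$ legs, so different cycles are disjoint.
A related tree structure is known for the free Brownian gas \cite{VCCK08}.

(b) {\it Each cycle can be opened.}
The durations around a cycle are positive and add up to a multiple of $\beta$.
At $T=0$ this is impossible, and the contribution vanishes; for $l=1$ this follows from the ordering in Eq.\ (\ref{BZ}).
At $T>0$ some line has $t\geq\beta/l$.
For this line
\begin{equation}
e^{-E_kt/2}\leq C(1+lT_0)^{5/2}\langle k\rangle^{-5},
\end{equation}
so it becomes soft.
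Including the $l$ choices of line, the cost is at most $C^l$ per cycle and $C^I$ in total.
The lines that remain hard form a forest.

(c) {\it The forest is extended to a spanning tree.}
All lines outside the tree are soft, and we take their momenta as integration variables.
We bound these lines by Eq.\ (\ref{loop}).
We then integrate the vertex times from the leaves toward the root with Eq.\ (\ref{tree}), which is uniform in momentum.
The remaining momentum integrals factorize and converge.
This proves Eq.\ (\ref{bound}).

Two extensions are needed later.
First, any set of soft lines whose removal leaves the diagram connected can be kept outside the tree in step (c).

Second, the root may consist of up to $N$ points with fixed positions and distinct times, counted as one vertex.
Let $\delta$ be their smallest separation on the time circle.
After step (b), a hard path joining two of the points contains a line with $|t|\geq\delta/I$, which we make soft in the same way.
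Fewer than $N$ such operations leave a forest.
Their cost is a fixed power of $I(1+I/\delta)$, so Eq.\ (\ref{bound}) acquires only a prefactor depending on $N$ and $\delta$.

\subsection{Summation\label{sec4C}}

Iterating Eq.\ (\ref{closed}) expands the derivatives of $W_L$ in connected diagrams with bare lines.
A diagram with $M$ external legs and $\ell$ loops has $3\ell+2M-3$ lines and carries the factor $n^{-(\ell+M-1)}$.

To count the diagrams, replace every bare line and vertex by unity.
Equations (\ref{closed}) become
\begin{equation}
y=h+\tfrac12(y^2+\lambda d),\qquad d=1+yd+d\,P_L(\lambda,d).
\label{major}
\end{equation}
Here $h$ marks external legs and $\lambda$ marks loops.
The self-energy $P_L$ is a polynomial with nonnegative coefficients that vanishes at $\lambda=0$.
At $h=\lambda=0$ there is the solution $(y,d)=(0,1)$, with invertible Jacobian.
By the implicit function theorem, $y$ is analytic near this point.

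The coefficient of $h^{M-1}\lambda^\ell$ in $y$, multiplied by $(M-1)!$, is the sum of the symmetry factors of the diagrams with $M$ labeled legs and $\ell$ loops.
This sum is therefore at most $M!\,C^{M+\ell}$.
Assigning the $\rho$ leg at each vertex only changes $C$.
Together with Eq.\ (\ref{bound}), these diagrams contribute at most
\begin{equation}
M!\,(C/n)^{\ell+M-1}.
\label{sum}
\end{equation}

For $n>n_*$ the series for $\mu$, $\Sigma$, $D$, and the derivatives of $W_L$ thus converge absolutely, in the variables $(\delta\rho,{\bf p})$ and uniformly in $T$ and in the external momenta.
Absolute convergence permits the rearrangement into skeleton diagrams with dressed lines.
Hence the sums solve Eq.\ (\ref{closed}).

The same estimate covers a static potential with sufficiently small $\int d{\bf k}\,|v_{\bf k}|$.
Each insertion of $v$ adds one leg and a factor $nv_{\bf k}$, so $\bar\rho$, $\nabla\bar\varphi$, and $D$ converge in this inhomogeneous case too.

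\subsection{Diagrams with field operators\label{sec4D}}

In Eq.\ (\ref{moments}), each $\psi_\sigma$ is a vertex with any number of $\varphi$ legs and at most one $\rho$ leg.
Its $\varphi$ legs carry no gradient, so each of them adds a factor $1/k$ to its line.
This matters only for $k\leq1$, where the line is soft.
We call such a line {\it singular}.

Consider
\begin{equation}
\langle\psi_\sigma(x);X\rangle=\langle T_\tau\psi_\sigma(x)X\rangle-\langle\psi_\sigma\rangle\langle X\rangle,
\end{equation}
Fourier transformed in $x$ to $K=({\bf k},\omega)$.
The points of $X$ form the root.
Deleting the operator vertices breaks a diagram into connected {\it pieces}; a line joining operator vertices directly counts as a piece.
Each piece has at least two legs, because there are no tadpoles.

A piece attached to both $x$ and the root is a {\it link}.
An end of a link is {\it simple} if it consists of a single $\varphi$ leg, which then carries the total momentum ${\bf q}$ of the link.
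Let $\alpha=0,1,2$ be the number of simple ends.
We call the link {\it infrared} if $\alpha\geq1$ and $q\leq1$.

Take a piece with inner vertices, and its legs at $x$ or at the root.
If there are several and all are singular, we use
\begin{equation}
(k_1k_2)^{-1}\leq\tfrac12\left(k_1^{-2}+k_2^{-2}\right)
\end{equation}
to free one of them from its singular factor.
In an infrared link with $\alpha=2$ we put the whole factor $q^{-2}$ on one end line.
Now no line carries more than $k^{-2}$, and every piece with inner vertices is attached by a line without a singular factor.
A link that is not infrared is attached in this way at both ends.

If such a link exists, all lines with singular factors can be kept outside the tree.
Equation (\ref{loop}) absorbs these factors, and the bound $C^I$ holds uniformly in $K$.
The same argument bounds the diagrams of $\langle X\rangle$.

Otherwise all $J\geq1$ links are infrared.
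We keep one of them in the tree and extract its singular factor.
In each of the others we take a simple end as a loop line.
The diagram is then bounded by
\begin{equation}
C^I(f_1*g_2*\cdots*g_J)({\bf k}),
\label{conv}
\end{equation}
where $f_j=q^{-\alpha_j}$ and $g_j=(q+T)q^{-\alpha_j}$ are restricted to $q\leq1$.

Distributing the $M$ legs of a piece over the operators gives a factor at most $C^M/M!$.
By Eq.\ (\ref{sum}), the sum over single pieces converges for $n>n_*$, and the sum over sets of pieces exponentiates.
All Green's functions considered here are therefore finite for $k\neq0$, which completes (B).
The estimates of individual diagrams carry over to their sums.

In particular $\langle\psi\rangle$ and $\langle\psi^\dagger\rangle$ are positive.
We choose $\bar\varphi$ to make both equal to $\sqrt{n_0}$, where $n_0=n[1+O(1/n)]$.
As a check, the lowest order $n_0=n+n\langle\delta\varphi^2\rangle-\langle\delta\varphi\,\delta\rho\rangle$, in the original units, gives
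\begin{equation}
n-n_0\simeq\int\frac{d{\bf k}}{(2\pi)^3}\left[\frac{k^2+u_k}{2E_k}\coth\frac{E_k}{2T}-\frac12\right],
\end{equation}
which is the Bogoliubov depletion.

\section{Low-Energy Green's Functions and Self-Energies\label{sec5}}

In this section $n>n_*$ and $T$ are fixed.
The limit $K\to0$ means $k\to0$ with $\omega/k$ bounded at $T=0$, and $k\to0$ with $\omega=0$ at $T>0$.
The symbol $\simeq$ means that the ratio tends to one.

\subsection{Density and phase response}

In the original units,
\begin{equation}
\mathcal D^{-1}=\begin{bmatrix}U_k+\Pi_0& i\omega+k^2+{\bf k}\cdot{\bm\Pi}_1\\
-i\omega+k^2+{\bf k}\cdot{\bm\Pi}_2&-2nk^2+{\bf k}\cdot\Pi_3\cdot{\bf k}\end{bmatrix}.
\label{Dinv}
\end{equation}
The $\Pi$'s are sums of one-particle irreducible diagrams.
By Sect.\ \ref{sec4}, $\Pi_0=O(n^{-2})$, ${\bm\Pi}_{1,2}=O(n^{-1})$, and $\Pi_3=O(1)$, uniformly in $K$.
The determinant of Eq.\ (\ref{Dinv}) is thus $-(\omega^2+E_k^2)[1+O(1/n)]$, so that
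\begin{equation}
|\mathcal D_{\varphi\varphi}(K)|\leq\frac{C}{n(\omega^2+k^2)}
\label{Dbound}
\end{equation}
for $k\leq1$ and every $\omega$.

The $\Pi$'s are continuous at $K=0$.
By uniform convergence it suffices to check one diagram.
Removing any one line leaves it connected.
The region where that line has momentum below $\delta$ therefore contributes $O(\delta^3)$ uniformly in $K$, because the line is soft there and can be taken as a loop line.
The region of large loop momenta is uniformly small by Eq.\ (\ref{loop}).
In the remaining region the momenta are bounded and all lines decay exponentially in time, so dominated convergence applies.
Isotropy then gives ${\bm\Pi}_{1,2}(0)=0$ and makes $\Pi_3(0)$ a scalar.

We next identify the limits.
Differentiating a bare line with respect to $n$ at fixed $U$, or with respect to a uniform $\nabla\bar\varphi$, inserts a vertex with a leg of zero momentum.
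A real uniform $\nabla\bar\varphi$ only multiplies each line by $e^{-2it\,{\bf k}\cdot\nabla\bar\varphi}$.
The differentiated series therefore converge locally uniformly, and we may differentiate Eqs.\ (\ref{Jos}) and (\ref{j}) term by term.
This produces the diagrams of $\Pi(0)$:
\begin{equation}
U_0+\Pi_0(0)=\frac{\partial\mu}{\partial n},\qquad \Pi_3(0)=2(n-n_s).
\label{thermo}
\end{equation}
The superfluid density $n_s$ is defined by the linear response ${\bf j}=n_s\nabla\theta/m$ to a uniform $\nabla\bar\varphi=-i\nabla\theta$.
Both $\partial\mu/\partial n$ and $n_s$ are positive for large $n$.

At $T=0$ the durations are differences of vertex times.
Momentum conservation at each vertex then gives $\sum_{\rm lines}t\,{\bf k}=0$ in every diagram of $\langle{\bf p}\,\delta\rho\rangle$.
The phase factors cancel, and hence
\begin{equation}
n_s=n\qquad(T=0)
\label{nsn}
\end{equation}
exactly, for every $L$.

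Inverting Eq.\ (\ref{Dinv}) with $c^2=(n_s/m)\,\partial\mu/\partial n$, we obtain
\begin{equation}
\mathcal D_{\rho\rho}\simeq\frac{n_sk^2/m}{\omega^2+c^2k^2},\qquad
\mathcal D_{\varphi\varphi}\simeq-\frac{\partial\mu/\partial n}{\omega^2+c^2k^2}.
\label{Dlow}
\end{equation}
At $T=0$ the formula for $\mathcal D_{\varphi\varphi}$ holds for any approach of $({\bf k},\omega)$ to the origin.
At $\omega=0$ the first formula is the compressibility sum rule $\mathcal D_{\rho\rho}\to\partial n/\partial\mu$.

\subsection{Goldstone identities and common pole}

For $J\geq2$ the convolution in Eq.\ (\ref{conv}) is $O(1/k)$, and a single link with $\alpha=1$ is also $O(1/k)$.
The leading term of $\langle\psi_\sigma(K);X\rangle$ thus comes from one link with two simple ends.

Such links sum to $\mathcal D_{\varphi\varphi}(K)$.
The end at $x$ gives a factor $\sigma$.
The other end gives $\sum_j\sigma_j[1+O(k)]$, where the correction comes from the Fourier phases.
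The remaining pieces sum to $\langle\psi_\sigma\rangle\langle X\rangle$.
Therefore
\begin{equation}
\langle\psi_\sigma(K);X\rangle=\sigma\sqrt{n_0}\,Q\langle X\rangle\,\mathcal D_{\varphi\varphi}(K)+O(1/k).
\label{softthm}
\end{equation}

Let $G=\langle\psi;\psi^\dagger\rangle$, and let $F$ be the average of $\langle\psi;\psi\rangle$ and $\langle\psi^\dagger;\psi^\dagger\rangle$.
At $T=0$, Eqs.\ (\ref{nsn})--(\ref{softthm}) give
\begin{equation}
G\simeq-F\simeq\frac{n_0mc^2/n}{\omega^2+c^2k^2},\qquad
\mathcal D_{\rho\rho}\simeq\frac{nk^2/m}{\omega^2+c^2k^2},
\label{GN}
\end{equation}
with $mc^2=n\,\partial\mu/\partial n$.
These are the Gavoret-Nozi\`eres formulas \cite{GN64}, including the velocity and both residues.

The static longitudinal and transverse susceptibilities are $\chi_{L,T}=G\pm F$ at $\omega=0$.
They define the usual self-energies through
\begin{equation}
\chi_{L,T}^{-1}=k^2-\mu+\Sigma_{11}\pm\Sigma_{12}.
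\label{Sigma}
\end{equation}
For $0\leq T\leq T_0$, Eq.\ (\ref{softthm}) gives $\chi_T=-2n_0\mathcal D_{\varphi\varphi}+O(1/k)$, and hence the Josephson relation \cite{Josephson66}
\begin{equation}
\chi_T\simeq\frac{2mn_0}{n_sk^2}.
\label{Josephson}
\end{equation}
In particular $\Sigma_{11}-\Sigma_{12}\to\mu$, which is requirement (i).

For general $X$ at $\omega=0$, Eq.\ (\ref{softthm}) yields
\begin{equation}
\lim_{k\to0}\frac{\sqrt{n_0}}{\chi_T(k)}\,\bigl\langle(\psi-\psi^\dagger)(K);X\bigr\rangle=Q\langle X\rangle .
\label{Goldstone}
\end{equation}
Both sides are first-order variations of the set of averages $\langle X\rangle$, so the identity also holds for their cumulants.
It states that an additional leg, amputated and contracted with the zero mode, generates a gauge transformation.
This is requirement (iii), written for connected functions instead of irreducible vertices.

\subsection{Anomalous self-energy}

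The longitudinal susceptibility is
\begin{equation}
\chi_L=\frac12\sum_{\sigma\sigma'}\langle\psi_\sigma;\psi_{\sigma'}\rangle .
\end{equation}
Consider the diagrams with a single link whose end at $\psi_\sigma$ is simple.
They depend on $\sigma$ only through $\sigma\langle\psi_\sigma\rangle=\sigma\sqrt{n_0}$ and cancel in the sum.
The same holds at $\psi_{\sigma'}$.
Every unbounded term with $J=1$ thus disappears.

For $J\geq2$ we use Eq.\ (\ref{conv}), choosing the link with the smallest $\alpha$ as the first.
On the unit ball, $q^{-1}*q^{-1}$ is bounded, $q^{-1}*q^{-2}=O(\ln k^{-1})$, and $q^{-2}*q^{-2}=O(k^{-1})$.
Apart from the case $J=2$, $\alpha_1=\alpha_2=2$, all terms are therefore $O(1)$ at $T=0$ and $O(\ln k^{-1})$ at $T>0$.
The exceptional diagrams sum to $\frac12n_0\mathcal D_{\varphi\varphi}^2$ in space-time for each pair $\sigma,\sigma'$.
Up to those errors,
\begin{equation}
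\chi_L=n_0T\sum_\nu\int\frac{d{\bf q}}{(2\pi)^3}\,\mathcal D_{\varphi\varphi}({\bf q},\nu)\,\mathcal D_{\varphi\varphi}({\bf k}-{\bf q},-\nu),
\label{chiL}
\end{equation}
where both momenta are restricted to the unit ball and $T\sum_\nu\to\int d\nu/2\pi$ at $T=0$.

At $T>0$ the terms with $\nu\neq0$ are bounded, by Eq.\ (\ref{Dbound}).
In the term $\nu=0$ we rescale ${\bf q}$ by $k$.
Equation (\ref{Dbound}) provides an integrable majorant, so we may insert Eq.\ (\ref{Dlow}) and use $\int d{\bf q}\,(2\pi)^{-3}q^{-2}|{\bf k}-{\bf q}|^{-2}=1/8k$.

At $T=0$, Eq.\ (\ref{Dbound}) shows that only the region $k\ll(q^2+\nu^2)^{1/2}\ll1$ contributes to the logarithm.
There Eq.\ (\ref{Dlow}) applies, and the integral equals $(mc^2/n)^2\ln(1/k)/8\pi^2c^3$ to leading order.
We conclude that
\begin{equation}
\chi_L\simeq
\begin{cases}
\dfrac{n_0m^2c}{8\pi^2n^2}\,\ln\dfrac1k& (T=0),\\[3mm]
\dfrac{n_0m^2T}{8n_s^2\,k}& (T>0).
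\end{cases}
\end{equation}
Since $\chi_T^{-1}=O(k^2)$, Eq.\ (\ref{Sigma}) gives
\begin{equation}
\Sigma_{12}({\bf k},0)\simeq
\begin{cases}
\dfrac{4\pi^2n^2}{n_0m^2c\,\ln(1/k)}& (T=0),\\[3mm]
\dfrac{4n_s^2\,k}{n_0m^2T}& (T>0).
\end{cases}
\label{NN}
\end{equation}
This is the Nepomnyashchi\u{i} identity, with the amplitudes expected in the exact theory \cite{NN,PP73,Dupuis11}.
The quantities $n_0$, $n_s$, and $c$ depend on $L$, but the relations (\ref{GN}), (\ref{Josephson}), and (\ref{NN}) among them do not.
This completes (C).

\section{Extension to Nonequilibrium Systems\label{sec6}}

To describe time evolution, we put $\tau=it$ and attach the forward and backward real-time branches to the imaginary-time interval that prepares the state.
Equations (\ref{moments})--(\ref{j}) keep their form, with all time integrals and orderings taken along this contour.

Section \ref{sec3} used only three facts: $\Gamma_L$ is stationary; the vertex is instantaneous and translationally invariant; and it contains $\varphi$ only through its gradient.
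None of them depends on the contour.
Every real-time solution therefore satisfies Eqs.\ (\ref{zero}) and (\ref{WT}), together with
\begin{gather}
\partial_t\bar\rho+\nabla\cdot{\bf j}=0,
\notag\\
\frac{d{\bf P}}{dt}=-\int d{\bf r}\,\bar\rho\,\nabla v,\qquad
\frac{d\mathcal E}{dt}=\int d{\bf r}\,\bar\rho\,\partial_tv .
\end{gather}
The Hermitian averaging of Sect.\ \ref{sec2} takes the real parts of these linear relations.
The single- and two-particle functions again contain the common propagator $\mathcal D$.

\section{Concluding Remarks\label{sec7}}

Equations (\ref{moments}) and (\ref{closed}) replace the unknown four-point vertex of Ref.\ \cite{Kita21} by a sequence of explicit approximations.
At each order the conservation laws, the zero mode, and the permutation symmetry hold for the same solution.
In the homogeneous weakly interacting gas that solution is given by a convergent series and obeys Eqs.\ (\ref{GN}) and (\ref{Josephson}), (\ref{Goldstone}), and (\ref{NN}).
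Self-consistency of the four-point vertex is thus not needed to remove the infrared divergence.
Since Eq.\ (\ref{bound}) holds for every diagram, each order of the untruncated loop expansion of Eq.\ (\ref{BZ}) is finite as well.

The results have the following limits.
Convergence is proved under Eq.\ (\ref{assume}) and for $n>n_*$, which excludes hard cores, contact interactions, and the critical region.
We have not proved that solutions exist in real time or in a strong trap, where the identities (A) apply to whatever solutions exist.
Nor do we claim convergence as $L\to\infty$.
The low-energy formulas concern imaginary frequencies and are static at $T>0$, so they do not determine damping rates.
Positivity of spectral weights is not guaranteed by the truncation.
Finally, the conserved current and energy are those derived from $\Gamma_L$, and they agree with the expressions computed from $G$ only to the order of the approximation.

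\end{document}
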